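\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\caD}{{\mathcal D}}
\newcommand{\caN}{{\mathcal N}}
\newcommand{\caV}{{\mathcal V}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{Two-sided landscape bounds without box counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bachmann, Froese and Schraven, which bounds the eigenvalue counting function of a semi-bounded Schr\"odinger operator from above and below by the volume of the sublevel sets of $1/u_M$, where $(-\Delta+V+M)u_M=1$. The hypotheses and the conclusion are unchanged. The volume enters directly, through a Hilbert-Schmidt norm in the upper bound and through Fubini's theorem in the lower bound. No coarse-grained volume and no min-max argument are needed.
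\end{abstract}

\section{Introduction}\label{sect:intro}

The two-sided estimates
\begin{equation}\label{eq:intro}
(c\mu)^{d/2}\,\big|\{1/u_M\leq c\mu\}\big|\;\leq\;\caN^{V+M}(\mu)\;\leq\;(C\mu)^{d/2}\,\big|\{1/u_M\leq C\mu\}\big|
\end{equation}
compare the number of eigenvalues of $-\Delta+V+M$ up to the energy $\mu$ with the size of the region where the \emph{effective potential} $1/u_M$ is of order at most $\mu$. Here $u_M$ is the \emph{landscape function}, a positive solution of $(-\Delta+V+M)u_M=1$ in $\bbR^d$. Bachmann, Froese and Schraven proved~\eqref{eq:intro} in~\cite{BFS24} for semi-bounded operators whose landscape function obeys a Harnack-Moser inequality, and they deduced upper and lower Lieb-Thirring inequalities from it. In this note we give a simpler proof of their theorem.

The landscape function was brought into spectral theory by Filoche and Mayboroda~\cite{FM}. Following the ideas of Fefferman and Phong~\cite{Fef}, David, Filoche and Mayboroda~\cite{DFM} compared the counting function with the number of boxes of a grid in which $1/u_M$ is small. True volumes were obtained in~\cite{BFS23} for a class of nonnegative potentials, and then in~\cite{BFS24}. The proof in~\cite{BFS24}, which is the only one we know in this generality, passes through two different box counts. The first bounds $\caN^{V+M}$ from above, by the min-max principle on a constrained subspace and the Poincar\'e inequality. The second bounds it from below, again by the min-max principle. A further lemma compares the two counts with each other and with the volume, using nested grids.

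We work instead with one sublevel set $\Omega=\{1/u_M\leq\lambda\}$ and one cube, of side $\ell$ proportional to $\lambda^{-1/2}$, whose centre moves through $\Omega$. A state of energy well below $\lambda$ is close to a weighted average of itself over the moving cube. The averaging operator has squared Hilbert-Schmidt norm $O(\ell^{-d}|\Omega|)$, and this is the upper bound. Conversely, in each of its positions the cube carries at least half a state of energy $O(\lambda)$. Integrating over the centre gives the lower bound. The box counts, the lemma comparing them and both min-max arguments disappear, and the fundamental theorem of calculus takes the place of the Poincar\'e inequality.

The tools have well-known precedents. We keep from the earlier proofs the ground state representation~\cite{ADFJM}, the trial functions $u_M\chi$ of~\cite{DFM}, and the observation in~\cite{BFS24} that the Harnack-Moser inequality becomes a Harnack inequality where $u_M$ is large. Counting eigenvalues with Bessel's inequality goes back at least to Li and Yau~\cite{LY}. For Hilbert-Schmidt operators attached to sublevel sets of finite measure, see~\cite{Simon}. Our estimate on local averages is a weighted pseudo-Poincar\'e inequality in the sense of~\cite{SC}. Integrating over a family of trial functions is the idea of Kr\"oger~\cite{Kr} and of the averaged variational principle~\cite{HS}, and finitely many translates of a grid are already used in~\cite{DFM}. No result of these papers is assumed below.

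Section~\ref{sect:results} contains the precise statement and Section~\ref{sect:proof} its proof.

\section{Results}\label{sect:results}

Let $V\in L^1_\loc(\bbR^d)$ be real-valued, $d\geq1$. As in~\cite{BFS24}, the operator $-\Delta+V$ on $L^2(\bbR^d)$ is defined by its quadratic form, with $C_c^\infty(\bbR^d)$ as a form core. We write $P_\mu$ for the spectral projection of $-\Delta+V+M$ onto $(-\infty,\mu]$, and we compare
\begin{equation*}
\caN^{V+M}(\mu)=\dim\mathrm{Ran}\,P_\mu
\qquad\text{with}\qquad
\caV_M(\mu)=\big|\{x\in\bbR^d: 1/u_M(x)\leq\mu\}\big|.
\end{equation*}
Both may be infinite. The landscape equation is understood in the weak sense,
\begin{equation}\label{eq:weak}
\int_{\bbR^d}\big(\nabla u_M\cdot\nabla\varphi+(V+M)u_M\varphi\big)=\int_{\bbR^d}\varphi
\qquad\text{for all }\varphi\in C_c^\infty(\bbR^d).
\end{equation}
The Harnack-Moser inequality requires that
\begin{equation}\label{eq:HM}
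\sup_Q u_M\leq C_{HM}\Big(\inf_Q u_M+\ell(Q)^2\Big)
\end{equation}
for every cube $Q$ with sides of length $\ell(Q)$ parallel to the axes. The supremum and infimum are essential ones, and we may assume that $C_{HM}\geq1$.

\begin{theorem}[{\cite[Theorem 2.1]{BFS24}}]\label{thm:main}
Suppose that $V\in L^1_\loc(\bbR^d)$, that $E_0=\inf\mathrm{spec}(-\Delta+V)>-\infty$, and that $M>-E_0$. Let $u_M\in H^1_\loc(\bbR^d)\cap L^\infty_\loc(\bbR^d)$ be a positive solution of~\eqref{eq:weak} which satisfies $1/u_M\in L^\infty_\loc(\bbR^d)$ and~\eqref{eq:HM}. Then for all $\mu\in\bbR$,
\begin{equation}\label{eq:main}
(c\mu)^{d/2}\,\caV_M(c\mu)\leq\caN^{V+M}(\mu)\leq(C\mu)^{d/2}\,\caV_M(C\mu),
\end{equation}
where $c,C>0$ depend only on $d$ and $C_{HM}$.
\end{theorem}

\noindent For $\mu\leq0$ the volumes vanish and the outer terms are read as zero. The proof gives
\begin{equation}\label{eq:constants}
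c=\frac{1}{22\kappa^2},\qquad C=4\kappa(2A)^{4/d},\qquad\text{where}\quad A=2C_{HM},\quad\kappa=dA^2.
\end{equation}
We have not tried to optimize these values.

\begin{rem}
\begin{enumerate}
\item The upper bound holds in a more precise form. By Lemma~\ref{lm:upper}, the volume may be taken at any level $\lambda>\mu$, however large $C_{HM}$ is, at the cost of a prefactor.

\item The boxes of~\cite[Section 3]{BFS24} have their corners in $\ell\,\mathbb Z^d$. The theorem also holds if~\eqref{eq:HM} is assumed for these boxes only, because it then follows for all cubes with the constant $(C_{HM}+1)^{d+1}$. Indeed, $v=u_M+\ell^2$ satisfies $\sup_Bv\leq(C_{HM}+1)\inf_Bv$ on each box $B$ of side $\ell$. If $B$ and $B'$ share a face, then $\inf_Bv\leq\sup_{B'}v$, since the trace of $v\in H^1_\loc$ on that face lies between these two numbers. It remains to note that any cube of side $\ell$ lies in a block of $2^d$ boxes, any two of which belong to a chain of at most $d+1$ boxes with consecutive ones sharing a face.
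\end{enumerate}
\end{rem}

\section{Averaging argument: Proof for Theorem \ref{thm:main}}\label{sect:proof}

We write $u=u_M$, and we let $q$ be the closed quadratic form of the positive operator $-\Delta+V+M$. Norms and scalar products are those of $L^2(\bbR^d)$. We choose the representative of $u$ given at each point by the upper limit of its averages over shrinking balls, so that essential bounds on an open cube hold at all of its points.

The equation for $u$ is used only in the following standard identity. Let $\caD$ be the space of compactly supported functions in $H^1(\bbR^d)\cap L^\infty(\bbR^d)$.

\begin{lemma}\label{lm:gsr}
The space $\caD=u\caD$ is a core for $q$, and
\begin{equation}\label{eq:gsr}
q[uf]=\int_{\bbR^d}\big(u^2|\nabla f|^2+u|f|^2\big)\qquad\text{for all }f\in\caD.
\end{equation}
\end{lemma}

\begin{proof}
The mollifications of $\varphi\in\caD$ converge to it in $H^1$ and almost everywhere, with a common bound and a common compact support. Since $V\in L^1_\loc$, dominated convergence shows that $\varphi$ is in the domain of $q$, with $q[\varphi]=\int(|\nabla\varphi|^2+(V+M)|\varphi|^2)$, and that~\eqref{eq:weak} holds for $\varphi$. As $\caD$ contains $C_c^\infty$, it is a core. Both $u$ and $1/u$ are in $H^1_\loc\cap L^\infty_\loc$, so $u\caD=\caD$. Now take $\varphi=u|f|^2$ in~\eqref{eq:weak} and use $|\nabla(uf)|^2=u^2|\nabla f|^2+\nabla u\cdot\nabla(u|f|^2)$.
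\end{proof}

Fix $\lambda>0$. With $A$ and $\kappa$ as in~\eqref{eq:constants}, let
\begin{equation*}
\Omega=\{1/u\leq\lambda\},\qquad\ell=(\kappa\lambda)^{-1/2},\qquad Q_x=x+(-\ell/2,\ell/2)^d.
\end{equation*}
If $x\in\Omega$, then $A\ell^2\leq1/\lambda\leq u(x)\leq\frac A2(\inf_{Q_x}u+\ell^2)$ by~\eqref{eq:HM}. This gives the first of the inequalities
\begin{equation}\label{eq:harnack}
\inf_{Q_x}u\geq\ell^2,\qquad\sup_{Q_x}u\leq A\inf_{Q_x}u\qquad(x\in\Omega),
\end{equation}
and the second follows by inserting the first in~\eqref{eq:HM}. We start with the upper bound.

\begin{lemma}\label{lm:upper}
If $0<\mu<\lambda$, then $\big(1-\sqrt{\mu/\lambda}\big)^2\,\caN^{V+M}(\mu)\leq A^2\ell^{-d}|\Omega|$.
\end{lemma}

\begin{proof}
We may assume that $|\Omega|<\infty$. Define
\begin{equation*}
(T\varphi)(x)=\mathbf 1_\Omega(x)\,\ell^{-d}\int_{Q_x}\frac{u(x)}{u(y)}\,\varphi(y)\,dy.
\end{equation*}
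The ratio in the integral is at most $A$ by~\eqref{eq:harnack}, so $T$ is a Hilbert-Schmidt operator with $\|T\|_{\mathrm{HS}}^2\leq A^2\ell^{-d}|\Omega|$. We claim that on the domain of $q$,
\begin{equation}\label{eq:approx}
\|\varphi-T\varphi\|^2\leq\lambda^{-1}q[\varphi].
\end{equation}
By Lemma~\ref{lm:gsr} it suffices to consider $\varphi=uf$ with $f\in\caD$. Outside $\Omega$ we have $u<1/\lambda$, and so $|\varphi-T\varphi|^2=u^2|f|^2\leq\lambda^{-1}u|f|^2$. For almost every $x\in\Omega$, the fundamental theorem of calculus gives
\begin{equation*}
(T\varphi-\varphi)(x)=\ell^{-d}\int_{Q_0}\int_0^1u(x)\,h\cdot\nabla f(x+sh)\,ds\,dh.
\end{equation*}
Here $u(x)|h|\leq A\sqrt d\,\ell\,u(x+sh)=\lambda^{-1/2}u(x+sh)$ by~\eqref{eq:harnack}. The Cauchy-Schwarz inequality and integration in $x$ yield $\int_\Omega|\varphi-T\varphi|^2\leq\lambda^{-1}\int_{\bbR^d}u^2|\nabla f|^2$. The two contributions add up to~\eqref{eq:approx} by~\eqref{eq:gsr}.

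Let $(\varphi_j)$ be an orthonormal basis of $\mathrm{Ran}\,P_\mu$. Since $q[\varphi_j]\leq\mu$, the claim shows that $\|T\varphi_j\|\geq1-\sqrt{\mu/\lambda}$ for each $j$. The lemma follows from $\sum_j\|T\varphi_j\|^2\leq\|T\|_{\mathrm{HS}}^2$.
\end{proof}

\begin{lemma}\label{lm:lower}
If $\mu=22\kappa^2\lambda$, then $\caN^{V+M}(\mu)\geq\frac12\ell^{-d}|\Omega|$.
\end{lemma}

\begin{proof}
Let $x\in\Omega$. Let $\chi(y)=\prod_{i=1}^d\cos(\pi(y_i-x_i)/\ell)$ on $Q_x$ and $\chi=0$ elsewhere, so that $\chi\in\caD$ and $\|\nabla\chi\|^2=d\pi^2\ell^{-2}\|\chi\|^2$. By~\eqref{eq:gsr} and~\eqref{eq:harnack}, the function $\psi=u\chi$ satisfies
\begin{equation*}
q[\psi]\leq(d\pi^2A^2+1)\,\ell^{-2}\|\psi\|^2\leq\tfrac\mu2\|\psi\|^2.
\end{equation*}
On the other hand $q[\psi]\geq\mu\|(1-P_\mu)\psi\|^2$ by the spectral theorem. Hence, if $(\varphi_j)$ is an orthonormal basis of $\mathrm{Ran}\,P_\mu$,
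\begin{equation*}
\frac12\leq\frac{\|P_\mu\psi\|^2}{\|\psi\|^2}=\sum_j\frac{|\langle\varphi_j,\psi\rangle|^2}{\|\psi\|^2}\leq\sum_j\int_{Q_x}|\varphi_j(y)|^2\,dy,
\end{equation*}
where we used the Cauchy-Schwarz inequality on $Q_x$. This holds for every $x\in\Omega$, and the integral of the right-hand side over all $x\in\bbR^d$ equals $\ell^d\,\caN^{V+M}(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\mu\leq0$ all terms in~\eqref{eq:main} vanish, since $E_0+M>0$. Let $\mu>0$, and recall that $\ell^{-d}|\Omega|=(\kappa\lambda)^{d/2}\caV_M(\lambda)$. Lemma~\ref{lm:lower} with $\lambda=c\mu$ and Lemma~\ref{lm:upper} with $\lambda=4\mu$ give
\begin{equation*}
\tfrac12(\kappa c\mu)^{d/2}\,\caV_M(c\mu)\leq\caN^{V+M}(\mu)\leq4A^2(4\kappa\mu)^{d/2}\,\caV_M(4\mu).
\end{equation*}
This implies~\eqref{eq:main} with the constants~\eqref{eq:constants}, because $\kappa\geq4$, $C\geq4$ and $\caV_M$ is nondecreasing.
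\end{proof}

\begin{thebibliography}{99}

\bibitem{ADFJM}
D.~N. Arnold, G.~David, M.~Filoche, D.~Jerison and S.~Mayboroda.
Localization of eigenfunctions via an effective potential.
\emph{Comm. Partial Differential Equations} 44 (2019), 1186--1216.

\bibitem{BFS23}
S.~Bachmann, R.~Froese and S.~Schraven.
Counting eigenvalues of Schr\"odinger operators using the landscape function.
\emph{J. Spectr. Theory} 13 (2023), 1445--1472.

\bibitem{BFS24}
S.~Bachmann, R.~Froese and S.~Schraven.
Two-sided Lieb-Thirring bounds.
arXiv:2403.19023 (2024).

\bibitem{DFM}
G.~David, M.~Filoche and S.~Mayboroda.
The landscape law for the integrated density of states.
\emph{Adv. Math.} 390 (2021), 107946.

\bibitem{Fef}
C.~Fefferman.
The uncertainty principle.
\emph{Bull. Amer. Math. Soc.} 9 (1983), 129--206.

\bibitem{FM}
M.~Filoche and S.~Mayboroda.
Universal mechanism for Anderson and weak localization.
\emph{Proc. Natl. Acad. Sci. USA} 109 (2012), 14761--14766.

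\bibitem{HS}
E.~M. Harrell II and J.~Stubbe.
On sums of graph eigenvalues.
\emph{Linear Algebra Appl.} 455 (2014), 168--186.

\bibitem{Kr}
P.~Kr\"oger.
Upper bounds for the Neumann eigenvalues on a bounded domain in Euclidean space.
\emph{J. Funct. Anal.} 106 (1992), 353--357.

\bibitem{LY}
P.~Li and S.-T. Yau.
On the Schr\"odinger equation and the eigenvalue problem.
\emph{Comm. Math. Phys.} 88 (1983), 309--318.

\bibitem{SC}
L.~Saloff-Coste.
\emph{Aspects of Sobolev-type inequalities}.
Cambridge University Press, 2002.

\bibitem{Simon}
B.~Simon.
Schr\"odinger operators with purely discrete spectrum.
\emph{Methods Funct. Anal. Topology} 15 (2009), 61--66.

\end{thebibliography}

\end{document}
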